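\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\title{Littlestone dimension and bounded star number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\biota}{\bar{\iota}}
\DeclareMathOperator{\Ldim}{Ldim}
\DeclareMathOperator{\VC}{VC}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
Hanneke showed that a family of sets with star number $s$ and Littlestone dimension $L$ has at most $2^{sL}$ members, and Hanneke and Shaeiri recently lowered this to $(1+s)^L$.

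We determine the largest size of such a family, up to a constant factor in the exponent, for all $s\geq 2$ and $L\geq 1$: writing $\rho=2+s/L$, it lies between $(\rho/2)^L$ and $(C\rho\log^2\rho)^L$. It follows that any $2^{O(q)}$ distinct sets already contain a matching of order $q$, a co-matching of order $q$ or a Littlestone tree of depth $q$. This is best possible, and the previous bound was $q^{O(q)}$.

We also show that a family of VC dimension $d$ has at most $2^{O(L+d\log^2(4s/d))}$ members, and that the problem of Balogh and Bollob\'as on unavoidable traces is equivalent, up to a constant factor in the exponent, to a problem about Littlestone dimension.
\end{abstract}

\section{Introduction}

While the lemma of Sauer~\cite{sauer} and Shelah~\cite{shelah} says exactly how large a family of subsets of a given ground set must be in order to shatter $q$ points, much less is known about what a large family must contain when the ground set is unrestricted. Shattered sets can then be avoided altogether, but Ding, Oporowski, Oxley and Vertigan~\cite{doov}, Alekseev~\cite{alekseev} and Balogh and Bollob\'as~\cite{bb} showed that one of three simpler patterns has to appear.

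A \emph{class} is a finite nonempty set of functions from a set $X$ of \emph{points} to $\{0,1\}$; in other words, it is a family of subsets of $X$. A class \emph{contains} a $q\times q$ matrix $A$ if it has members $h_1,\dots,h_q$ and there are distinct points $x_1,\dots,x_q$ with $h_i(x_j)=A_{ij}$ for all $i$ and $j$. The three unavoidable patterns of order $q$ are the \emph{matching} (the identity matrix), the \emph{co-matching} (its complement) and the \emph{half-graph} (where $A_{ij}=1$ precisely when $i\leq j$). Let $M(q)$ be the largest size of a class containing none of them. The doubly exponential bound on $M(q)$ in~\cite{bb} was reduced to $2^{O(q^2)}$ by Anstee and Lu~\cite{al}, and then to $q^{O(q)}$ by Hanneke and Shaeiri~\cite{hs}, as Balogh and Bollob\'as had conjectured.

These patterns correspond to two parameters from learning theory, whose definitions we give in the next section. Large matchings and co-matchings are absent exactly when the \emph{star number} is small; Hanneke and Yang~\cite{hy} introduced this parameter to describe the cost of active learning. Large half-graphs are absent exactly when the \emph{Littlestone dimension} is small (see Hodges~\cite{hodges}, and Terry~\cite{terry} for a polynomial relationship). This is the optimal number of mistakes in online learning~\cite{littlestone}, and is known in model theory as Shelah's $2$-rank.

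Let $N(s,L)$ denote the largest size of a class with star number at most $s$ and Littlestone dimension at most $L$. Hanneke~\cite{hanneke24} proved that $N(s,L)\leq 2^{sL}$, and Hanneke and Shaeiri~\cite{hs} that $N(s,L)\leq (1+s)^L$. The second bound has the right degree when $L$ is fixed, but it leaves open even the order of $\log N(s,L)$ when the two parameters are close. For instance, it only places $N(L,L)$ between $2^L$ and $L^{O(L)}$. A sharper answer has long been available for one special kind of class of Littlestone dimension at most $L$: F\"uredi and Tuza~\cite{ft} showed that a family of sets of size at most $L$ with no matching of order $s+1$ has at most $\binom{s+L}{L}$ members.

We close this gap, and find that general classes behave much like those of F\"uredi and Tuza. All logarithms are to base two.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $s\geq 2$ and $L\geq 1$,
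\[
(\rho/2)^L\;\leq\; N(s,L)\;\leq\;\bigl(C\rho\log^2\rho\bigr)^L,\qquad\text{where }\rho=2+s/L.
\]
Furthermore, if a class $\HH$ has star number at most $s$, Littlestone dimension at most $L$ and VC dimension at most $d$, where $1\leq d\leq s$, then
\[
\log|\HH|\;\leq\; 9L+100\,d\log^2(4s/d).
\]
\end{theorem}

Thus $\log N(s,L)=\Theta(L\log(2+s/L))$ throughout, and the implied constant tends to $1$ as $s/L\to\infty$. Taking $d=s$ in the second part gives $\log|\HH|\leq 9L+400s$. Since the Littlestone dimension never exceeds $\log|\HH|$, the two agree up to a constant factor as soon as $s=O(L)$. In particular (Corollary~\ref{cor:trees}), the threshold for unavoidable traces is $2^{\Theta(q)}$ when the half-graph is replaced by a Littlestone tree. We do not determine the order of $\log M(q)$ itself, but Corollary~\ref{cor:equivalent} shows that it is the same as that of the largest Littlestone dimension of a class avoiding the three patterns.

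The proof has three ingredients. Bounded Littlestone dimension supplies large subclasses that become sparse once suitable points are complemented (Lemma~\ref{lem:sparse}); these are the `good sets' of Malliaris and Shelah~\cite{ms}. Inside such a subclass, a fixed point argument finds many smaller subclasses that do not interfere with one another (Lemma~\ref{lem:step}). The patterns in these are then combined by a version of the joining lemma of Hanneke and Shaeiri (Lemma~\ref{lem:join}). In~\cite{hs} two subclasses are joined at a time, starting from single points. Sparsity allows us to join many at a time, and the resulting gain is large enough that we can start from whole shattered sets.

Section~\ref{sec:prelim} introduces the parameters and recalls what we need about them. The joining lemma is in Section~\ref{sec:rich}. In Section~\ref{sec:sparse} we show that the VC dimension of a class can be halved at a small cost, and in Section~\ref{sec:bounds} we add up these costs to obtain Theorem~\ref{thm:main} and its consequences. Section~\ref{sec:conclusion} collects the questions that remain.

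\section{Stars, trees and shattered sets}\label{sec:prelim}

Every class is separated by finitely many points, and discarding the others does not increase any of the parameters below. We therefore assume that $X$ is finite. Subclasses are always nonempty.

\paragraph{VC dimension}
A set $Y\subseteq X$ is \emph{shattered} by a class $\GG$ if every function $Y\to\{0,1\}$ is the restriction of a member of $\GG$, and $\VC(\GG)$ is the largest size of a shattered set. Note that $\VC(\GG)=0$ only when $|\GG|=1$.

\begin{lemma}[Sauer~\cite{sauer}, Shelah~\cite{shelah}]\label{lem:sauer}
If $\VC(\GG)\leq d$ and $n\geq d\geq 1$, then $\GG$ has at most $(en/d)^d$ distinct restrictions to any set of at most $n$ points.
\end{lemma}

\paragraph{Littlestone dimension}
A \emph{Littlestone tree} of depth $q$ in $\GG$ is a complete binary tree of depth $q$, with internal nodes labelled by points and the two edges below each such node labelled $0$ and $1$, in which every branch is realised by a member of $\GG$. That is, for each branch there is $h\in\GG$ with $h(x)=b$ whenever the branch leaves a node labelled $x$ by the edge labelled $b$. The \emph{Littlestone dimension} $\Ldim(\GG)$ is the largest such depth. It does not increase on passing to a subclass, and $\VC(\GG)\leq\Ldim(\GG)\leq\log|\GG|$.

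We say that $x$ \emph{splits} $\GG$ if both of the sets $\{h\in\GG:h(x)=0\}$ and $\{h\in\GG:h(x)=1\}$ are nonempty. In this case at least one of the two has Littlestone dimension at most $\Ldim(\GG)-1$, since otherwise we could place $x$ above two trees of depth $\Ldim(\GG)$.

\paragraph{Star number}
A \emph{star} of order $q$ in $\GG$ consists of a \emph{centre} $h_0\in\GG$, members $h_1,\dots,h_q\in\GG$ and distinct points $x_1,\dots,x_q$ such that $h_i(x_j)\neq h_0(x_j)$ if and only if $i=j$. The \emph{star number} is the largest order of a star. It is at least the VC dimension, and does not increase on passing to a subclass.

Sorting the points of a star by the value of its centre divides it into a matching and a co-matching. In the other direction, a matching or co-matching of order $q$ yields a star of order $q-1$: take $h_q$ as the centre and omit $x_q$. We will use the following bound only when $s$ is very much larger than $L$.

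\begin{theorem}[Hanneke and Shaeiri~{\cite[Theorem 3]{hs}}]\label{thm:hs}
A class with star number $s$ and Littlestone dimension $L$ has at most $(1+s)^L$ members.
\end{theorem}

A sequence of points $W=(x_1,\dots,x_n)$ partitions $\GG$ into \emph{cells}, two members lying in the same cell when they agree on $W$. Write $\GG(h,W)$ for the cell of $h$. The next lemma is a standard property of the star number (see~\cite{hy,hanneke16}), and its proof is short enough to include.

\begin{lemma}\label{lem:disagree}
Let $\GG$ have star number at most $s$, let $h\in\GG$, and let $\nu$ be a probability measure on $X$. If $W=(x_1,\dots,x_n)$ and $x_{n+1}$ consist of independent samples from $\nu$, then $x_{n+1}$ splits $\GG(h,W)$ with probability at most $s/(n+1)$.
\end{lemma}

\begin{proof}
Call an index $i\leq n+1$ \emph{free} if some member of $\GG$ differs from $h$ at $x_i$ and agrees with $h$ at $x_j$ for all $j\neq i$. The points with free indices are distinct and carry a star with centre $h$, so there are at most $s$ free indices. All indices are equally likely to be free, and $n+1$ is free exactly when $x_{n+1}$ splits $\GG(h,W)$.
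\end{proof}

\section{Rich sets and joins}\label{sec:rich}

This section describes how matchings and co-matchings in different subclasses can be combined. For a class $\GG$ and a set $Y\subseteq X$, let $\iota(\GG,Y)$ and $\biota(\GG,Y)$ be the largest orders of a matching and of a co-matching, respectively, with members in $\GG$ and points in $Y$. For $\beta\geq 1$, we say that $Y$ is \emph{$\beta$-rich} for $\GG$ if
\[
|Z|\leq\beta\sqrt{\iota(\GG,Z)\,\biota(\GG,Z)}\qquad\text{for every }Z\subseteq Y.
\]
A shattered set is $1$-rich. Richness is inherited by subsets of $Y$, and is preserved when $\GG$ is enlarged. Taking $Z$ to be a single point shows that every point of a rich set splits $\GG$. Finally, if $\GG$ has star number at most $s$ then neither $\iota$ nor $\biota$ exceeds $s+1$, so
\begin{equation}\label{eq:rich}
|Y|\leq\beta(s+1)\qquad\text{whenever $Y$ is $\beta$-rich for $\GG$.}
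\end{equation}

The idea of controlling a product of pattern orders on all subsets of $Y$ is due to Hanneke and Shaeiri~\cite[Lemma 13]{hs}. The version below differs from theirs in that a single function $m$ prescribes every off-diagonal block, which is why half-graphs play no part.

\begin{lemma}\label{lem:join}
Let $\GG_1,\dots,\GG_R$ be subclasses of $\GG$, let $Y_i$ be $\beta$-rich for $\GG_i$ for each $i$, and let $m:X\to\{0,1\}$. Suppose that every member of $\GG_j$ agrees with $m$ on $Y_i$ whenever $i\neq j$. Then the sets $Y_i$ are pairwise disjoint, and their union is $2\sqrt{R}\,\beta$-rich for $\GG$.
\end{lemma}

\begin{proof}
The points of $Y_i$ split $\GG_i$, while for $j\neq i$ those of $Y_j$ do not. Hence the sets are disjoint.

Let $Z\subseteq Y_1\cup\dots\cup Y_R$. Exchanging the values $0$ and $1$ exchanges $\iota$ and $\biota$, so we may assume that $m$ vanishes on at least half of $Z$. Put $Z_i=\{x\in Z\cap Y_i: m(x)=0\}$. Members of $\GG_j$ vanish on $Z_i$ for $i\neq j$, so matchings of the classes $\GG_i$ on the sets $Z_i$ together form a matching. Therefore
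\[
\iota(\GG,Z)\geq\sum_{i=1}^R\iota(\GG_i,Z_i),\qquad\text{and clearly}\qquad\biota(\GG,Z)\geq\max_i\biota(\GG_i,Z_i).
\]
By richness and the Cauchy--Schwarz inequality,
\[
\frac{|Z|}{2}\leq\sum_{i=1}^R|Z_i|\leq\beta\sqrt{\biota(\GG,Z)}\,\sum_{i=1}^R\sqrt{\iota(\GG_i,Z_i)}\leq\beta\sqrt{R\,\iota(\GG,Z)\,\biota(\GG,Z)}.\qedhere
\]
\end{proof}

The number of points can grow by a factor of $R$, whereas $\beta$ grows only by $2\sqrt R$. In view of~\eqref{eq:rich}, a class of small star number cannot support many successive joins.

\section{Halving the VC dimension}\label{sec:sparse}

For the whole of this section, fix $s\geq 1$, a class $\HH$ with star number at most $s$, and a real number $0<\eps\leq 2^{-9}$. Set $n=2^9s$. We measure a subclass $\GG\subseteq\HH$ not by its size, but by its \emph{weight}
\[
w(\GG)=|\GG|\,\eps^{\Ldim(\GG)}.
\]
Weights that are exponential in a rank are used in a similar way by Daniely and Helbertal~\cite{dh} and by Terry~\cite{terry}. We will show that every subclass has a subclass of not much smaller weight and about half the VC dimension.

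\subsection{Sparse subclasses and heavy cells}

A class $\GG$ is \emph{sparse about} a function $m:X\to\{0,1\}$ if, for every point $x$, at most $\eps|\GG|$ members of $\GG$ differ from $m$ at $x$. Sparsity costs nothing in terms of weight.

\begin{lemma}\label{lem:sparse}
Every subclass $\GG\subseteq\HH$ has a subclass $\GG'$ with $w(\GG')\geq w(\GG)$ that is sparse about some function.
\end{lemma}

\begin{proof}
Let $\GG'$ be a subclass of $\GG$ of maximum weight. If $x$ does not split $\GG'$, let $m(x)$ be the common value at $x$. Otherwise, one of the two parts into which $x$ splits $\GG'$, say $\CC$, has $\Ldim(\CC)\leq\Ldim(\GG')-1$. Then
\[
|\CC|\,\eps^{\Ldim(\GG')-1}\leq w(\CC)\leq w(\GG')=|\GG'|\,\eps^{\Ldim(\GG')},
\]
so $|\CC|\leq\eps|\GG'|$, and we let $m(x)$ be the value taken by the other part.
\end{proof}

Next we estimate the weight lost on passing to a typical cell. For an integer $1\leq D\leq s$, define
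\[
K(D)=2\min\Bigl\{(1+\eps)^n,\ \Bigl(\frac{en}{2D}\Bigr)^{2D}\Bigr\}.
\]
The first term comes from a weighted form of the Sauer--Shelah lemma for Littlestone dimension (compare~\cite{bps}).

\begin{lemma}\label{lem:heavy}
Let $\GG\subseteq\HH$ have $\VC(\GG)\leq 2D$, and let $W$ be a sequence of $n$ points. Then at least half of the members of $\GG$ lie in cells of weight at least $w(\GG)/K(D)$.
\end{lemma}

\begin{proof}
Consider the sum $S=\sum_{\CC}\eps^{\Ldim(\GG)-\Ldim(\CC)}$ over the cells $\CC$ of $W$. Each term is at most $1$, so $S\leq(en/2D)^{2D}$ by Lemma~\ref{lem:sauer}. We may also introduce the points of $W$ one at a time. When a new point splits a cell, one of the two parts has smaller Littlestone dimension, so their terms add up to at most $1+\eps$ times the term that they replace. Hence $S\leq(1+\eps)^n$, and altogether $S\leq K(D)/2$.

Now a cell $\CC$ with $w(\CC)<w(\GG)/K(D)$ satisfies $|\CC|<|\GG|\,\eps^{\Ldim(\GG)-\Ldim(\CC)}/K(D)$. Such cells therefore hold at most $|\GG|S/K(D)\leq|\GG|/2$ members between them.
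\end{proof}

\subsection{Growing a rich set}

To apply Lemma~\ref{lem:join}, we need cells that are constant on most of the points selected for other cells. Lemma~\ref{lem:disagree} provides this if the cells are cut out by points with the same distribution as the selected ones. As the selected points depend in turn on the cells, we obtain this distribution as a fixed point.

\begin{lemma}\label{lem:step}
Let $\GG\subseteq\HH$ have $\VC(\GG)\leq 2D$, and let $k\geq 1$. If every subclass of $\GG$ of weight at least $w(\GG)/K(D)$ has a $\beta$-rich set of size $k$, then $\GG$ has a $16\beta$-rich set of size $32k$.
\end{lemma}

\begin{proof}
Replacing $\GG$ by the subclass given by Lemma~\ref{lem:sparse} preserves the hypotheses, so we may assume that $\GG$ is sparse about some $m$. Call a subclass $\CC\subseteq\GG$ \emph{heavy} if $w(\CC)\geq w(\GG)/K(D)$, and for each heavy $\CC$ fix a set $Y(\CC)$ of size $k$ that is $\beta$-rich for $\CC$.

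Given a probability measure $\nu$ on $X$, let $W$ be a sequence of $n$ independent samples from $\nu$, and independently let $h$ be a uniformly random member of $\GG$. By Lemma~\ref{lem:heavy}, the event $E$ that $\GG(h,W)$ is heavy has probability at least $1/2$. By a \emph{$\nu$-cell} we mean the random class $\GG(h,W)$, conditioned on $E$. Let $\Psi(\nu)$ be the distribution of a uniformly random point of $Y(\CC)$, where $\CC$ is a $\nu$-cell. Each coordinate of $\Psi(\nu)$ is a ratio of polynomials in the coordinates of $\nu$, with denominator $\Pr(E)\geq 1/2$. Thus $\Psi$ is a continuous map of a simplex to itself, and by Brouwer's theorem we can choose $\nu$ with $\Psi(\nu)=\nu$.

Say that a point $x$ is \emph{spoilt} by a class $\CC$ if some member of $\CC$ differs from $m$ at $x$. If $x$ is spoilt by $\GG(h,W)$, then either $x$ splits $\GG(h,W)$ or $h(x)\neq m(x)$. For $x$ drawn from $\nu$ independently of $(W,h)$, the first event has probability at most $s/(n+1)<2^{-9}$ by Lemma~\ref{lem:disagree}, and the second has probability at most $\eps\leq 2^{-9}$ by sparsity. Conditioning on $E$ at most doubles these probabilities. Hence a $\nu$-cell spoils an independent sample from $\nu$ with probability at most $2^{-7}$.

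Now take independent $\nu$-cells $\CC_1,\dots,\CC_{64}$, and let $Y_i$ be the set of points of $Y(\CC_i)$ that are not spoilt by any $\CC_j$ with $j\neq i$. A uniformly random point of $Y(\CC_i)$ has distribution $\Psi(\nu)=\nu$, and is independent of $\CC_j$ for $j\neq i$. It follows that
\[
\mathbb{E}|Y_i|\geq(1-63\cdot 2^{-7})k\geq k/2,
\]
and so there is an outcome in which $|Y_1|+\dots+|Y_{64}|\geq 32k$. The classes $\CC_i$ and the sets $Y_i$ satisfy the hypotheses of Lemma~\ref{lem:join} with $R=64$. The union of the $Y_i$ is therefore $16\beta$-rich for $\GG$ and has at least $32k$ points, and any $32k$ of these will do.
\end{proof}

Each use of Lemma~\ref{lem:step} doubles the ratio $k/\beta$. If we start from shattered sets of size $D$, then only about $\log(s/D)$ uses are possible. To record the cost, write
\[
u(D)=\log(4s/D),
\]
and note that $u(D)\geq 2$ for $D\leq s$.

\begin{proposition}\label{prop:halve}
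Let $1\leq D\leq s$, and let $\GG\subseteq\HH$ have $\VC(\GG)\leq 2D$. Then $\GG$ has a subclass $\CC$ with $\VC(\CC)<D$ and
\[
\log w(\GG)-\log w(\CC)\leq u(D)\bigl(1+\min\{740\,\eps s,\ 10D\,u(D)\}\bigr).
\]
\end{proposition}

\begin{proof}
Write $K=K(D)$. We claim that the following holds for each $j\geq 0$ and each subclass $\GG'\subseteq\GG$: if all subclasses of $\GG'$ of weight at least $w(\GG')/K^j$ have VC dimension at least $D$, then $\GG'$ has a $16^j$-rich set of size $32^jD$. For $j=0$, take a shattered set of size $D$. For $j\geq 1$, every subclass of $\GG'$ of weight at least $w(\GG')/K$ satisfies the hypothesis of the claim for $j-1$, so induction and Lemma~\ref{lem:step} give the required set.

Let $j$ be the least integer with $2^jD>s+1$, so that $1\leq j\leq\log(2(s+1)/D)\leq u(D)$. By~\eqref{eq:rich}, $\GG$ has no $16^j$-rich set of size $32^jD$. The claim thus provides a subclass $\CC$ with $\VC(\CC)<D$ and $w(\CC)\geq w(\GG)/K^j$. It remains to bound $\log K$. Since $n=2^9s$, we have $n\log(1+\eps)\leq\eps n\log e\leq 740\,\eps s$, and
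\[
2D\log\frac{en}{2D}=2D\bigl(u(D)+\log(64e)\bigr)\leq 2D\bigl(u(D)+8\bigr)\leq 10D\,u(D).\qedhere
\]
\end{proof}

\section{Bounds on the size of a class}\label{sec:bounds}

Repeating Proposition~\ref{prop:halve} until a single member remains gives an inequality from which both upper bounds of Theorem~\ref{thm:main} follow, by two different choices of $\eps$.

\begin{theorem}\label{thm:general}
Let $\HH$ have star number at most $s$, Littlestone dimension at most $L$ and VC dimension at most $d$, where $1\leq d\leq s$. For every $0<\eps\leq 2^{-9}$,
\[
\log|\HH|\leq L\log(1/\eps)+\sum_{D}u(D)\bigl(1+\min\{740\,\eps s,\ 10D\,u(D)\}\bigr),
\]
where $u(D)=\log(4s/D)$, and $D$ ranges over those of $1,2,4,\dots$ that are at most $d$.
\end{theorem}

\begin{proof}
Starting from $\HH$, apply Proposition~\ref{prop:halve} with each of these values of $D$, in decreasing order. The first value satisfies $\VC(\HH)\leq d<2D$, and each application leaves a subclass to which the next can be applied. After the application with $D=1$ we have a subclass of VC dimension $0$, which has one member and hence weight $1$. So the sum in the statement is an upper bound for $\log w(\HH)$, and $w(\HH)\geq|\HH|\eps^L$.
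\end{proof}

Before making those choices, we give the examples that supply the lower bounds.

\begin{proposition}\label{prop:lower}
Let $s\geq 2$ and $1\leq d\leq\min\{s,L\}$. There is a class with star number at most $s$, Littlestone dimension at most $L$ and VC dimension at most $d$ that has at least $\max\{2^L,(s/d)^d\}$ members.
\end{proposition}

\begin{proof}
The $2^L$ initial segments of a chain of $2^L-1$ points form a class of VC dimension $1$ and Littlestone dimension at most $L$. If two points receive the same value from the centre of a star, then no initial segment changes the one further from the end of the centre without also changing the nearer one. So the star number is at most $2$.

The subsets of size at most $d$ of a set of $s$ points form a class with at least $\binom{s}{d}\geq(s/d)^d$ members, and star number at most $s$. The points along any branch of a Littlestone tree are distinct, so by considering the branch whose edges are all labelled $1$ we see that the Littlestone dimension, and with it the VC dimension, is at most $d$. Take the larger of these two classes.
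\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the second part, for which we take $\eps=2^{-9}$ in Theorem~\ref{thm:general}. List the values of $D$ in decreasing order, starting with index $i=0$. The $i$th value satisfies $2^{-i-1}d<D\leq 2^{-i}d$, so that $u(D)\leq u(d)+i+1\leq u(d)(i+3)/2$. Each term of the sum is at most $11D\,u(D)^2$, and therefore
\[
\log|\HH|\leq 9L+11\,d\,u(d)^2\sum_{i\geq 0}\frac{(i+3)^2}{2^{i+2}}=9L+99\,d\log^2(4s/d).
\]

For the lower bound in the first part, Proposition~\ref{prop:lower} with $d=\min\{s,L\}$ gives $N(s,L)\geq\max\{2,s/L\}^L\geq(\rho/2)^L$.

For the upper bound, let $\HH$ have star number at most $s$ and Littlestone dimension at most $L$, and write $\lambda=\log\rho\geq 1$. If $L\leq\lambda^2$ then $1+s\leq\rho L\leq\rho\lambda^2$, and Theorem~\ref{thm:hs} gives the result. So suppose that $\lambda<\sqrt L$, and apply Theorem~\ref{thm:general} with
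\[
d=\min\{s,L\}\qquad\text{and}\qquad\eps=\frac{2^{-9}}{\rho\lambda^2}.
\]
Since $s\leq\rho L$, we have $740\,\eps s\leq 2L/\lambda^2$. There are at most $1+\log L\leq 2\sqrt L$ values of $D$, and each has $u(D)\leq\lambda+2+\log L\leq 4\sqrt L$. Hence $\sum_D u(D)\leq 8L$.

To estimate the rest of the sum, give $D$ the index $i\geq 0$ for which $2^{-i-1}L<D\leq 2^{-i}L$. Different values of $D$ receive different indices, and $u(D)\leq\lambda+i+3$. There are at most $2\lambda$ indices with $i\leq\lambda$, and for these $u(D)\leq 5\lambda$. Using the first term of the minimum, they contribute at most $2\lambda\cdot 5\lambda\cdot 2L/\lambda^2=20L$. Using the second term, the indices with $i>\lambda$ contribute at most
\[
10L\sum_{i\geq 0}\frac{(2i+3)^2}{2^{i}}=660L.
\]
In total, $\log|\HH|\leq L\log(\rho\lambda^2)+(9+8+20+660)L$, and we may take $C=2^{700}$.
\end{proof}

We have made no attempt to optimise the constants. We finish with the two consequences for unavoidable traces. In the first, Theorem~\ref{thm:hs} would give the upper bound $(2q-1)^{q-1}$.

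\begin{corollary}\label{cor:trees}
For $q\geq 2$, the largest size of a class with no matching of order $q$, no co-matching of order $q$ and no Littlestone tree of depth $q$ lies between $2^{q-1}$ and $2^{809(q-1)}$.
\end{corollary}

\begin{proof}
The lower bound is attained by all subsets of a set of $q-1$ points. Any class as in the statement has star number at most $2(q-1)$ and Littlestone dimension at most $q-1$. Now apply the second part of Theorem~\ref{thm:main} with $d=s=2(q-1)$.
\end{proof}

Let $\Lambda(q)$ be the largest Littlestone dimension of a class that contains no matching, co-matching or half-graph of order $q$.

\begin{corollary}\label{cor:equivalent}
For all $q\geq 2$, we have $\Lambda(q)\leq\log M(q)\leq 809\,\Lambda(q)$.
\end{corollary}

\begin{proof}
The first inequality holds because $\Ldim(\HH)\leq\log|\HH|$. For the second, a class avoiding the three patterns has star number at most $2(q-1)$, so Theorem~\ref{thm:main} gives $\log M(q)\leq 9\Lambda(q)+800(q-1)$. The subsets of a set of $q-1$ points show that $q-1\leq\Lambda(q)$.
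\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\paragraph{The logarithmic factor}
The two bounds on $N(s,L)^{1/L}$ in Theorem~\ref{thm:main} differ by a factor of order $\log^2\rho$. This factor arises because Lemma~\ref{lem:step} only doubles $k/\beta$, however small $\eps$ is. The theorem of F\"uredi and Tuza suggests that it may not be needed.

\begin{question}
Is there a constant $C$ such that $N(s,L)\leq C^L\binom{s+L}{L}$ for all $s$ and $L$?
\end{question}

\paragraph{Three parameters}
By Proposition~\ref{prop:lower}, for $s\geq 2$ and $d\leq\min\{s,L\}$ the second part of Theorem~\ref{thm:main} cannot be improved beyond a constant multiple of $L+d\log(4s/d)$. Our bounds match this when $L=O(d)$ (by the first part), and when $L\geq d\log^2(4s/d)$ (by the second). We do not know whether $\log|\HH|=O(L+d\log(4s/d))$ also holds in the range between.

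\paragraph{Half-graphs}
Littlestone dimension enters our argument through Lemmas~\ref{lem:sparse} and~\ref{lem:heavy}, and we have no substitute for the former when only half-graphs are excluded. Corollary~\ref{cor:equivalent} shows that nothing is lost by looking at Littlestone trees alone. The bound of Hanneke and Shaeiri on $M(q)$ gives $\Lambda(q)=O(q\log q)$, while for classes with no half-graph of order $q$ but unrestricted star number, Terry~\cite{terry} reports a bound of $O(q\log^2q)$ on the Littlestone dimension.

\begin{question}
What is the order of growth of $\Lambda(q)$?
\end{question}

\end{document}
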